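\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{On Non-Noetherian Rings with No Middle Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ring has no right middle class if each of its right modules is either injective or injective relative to semisimple modules only. Aydo\u{g}du and Sara\c{c}, building on work of Er, L\'{o}pez-Permouth and S\"{o}kmez, classified the right Noetherian rings with this property. We show that it is independent of ZFC whether there are any others. We first describe the possible non-Noetherian examples as rings of operators on a vector space of countable dimension. We construct such rings when the dominating number is $\aleph_1$, and in particular under the Continuum Hypothesis. In the other direction, every such ring gives rise to a rapid ultrafilter, so none exists in Laver's model. We also prove in ZFC that a ring with no middle class on both sides is Noetherian.
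\end{abstract}

\section{Introduction}

Rings are associative and have an identity. Modules are unital, and they are right modules when no side is mentioned.\medskip

A module $M$ over a ring $R$ is \emph{$N$-injective} if each homomorphism from a submodule of $N$ to $M$ is the restriction of one defined on $N$. The modules $N$ with this property form the \emph{injectivity domain} of $M$. This class is closed under submodules, factor modules and direct sums, and it always includes the semisimple modules. If it includes nothing else, $M$ is called \emph{poor}. The ring $R$ \emph{has no right middle class} if each $R$-module is injective or poor. Both notions come from Alahmadi, Alkan and L\'{o}pez-Permouth \cite{AAL}. The basic structure theorem is due to Er, L\'{o}pez-Permouth and S\"{o}kmez, and we need the following part of it.\medskip

\noindent\textbf{Theorem 1} (\cite[Theorem 2]{Er}) If $R$ has no right middle class, then $R\cong S\oplus T$, where $S$ is semisimple Artinian and $T$ is zero or one of the following:

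$(i)$ a ring Morita equivalent to a right $PCI$-domain;

$(ii)$ a right Artinian ring;

$(iii)$ a right $SI$ right $V$-ring which has homogeneous essential right socle and, up to isomorphism, a unique simple singular module.\medskip

Rings of type $(i)$ are right Noetherian \cite{Dam} and have no right middle class \cite[Proposition 5]{Er}. L\'{o}pez-Permouth and Simental showed that a right Artinian ring $T$ has no right middle class exactly when no ideal lies strictly between $0$ and $J(T)$ \cite[Corollary 2.14]{LS}. Aydo\u{g}du and Sara\c{c} made the Artinian case explicit and obtained a classification of the \emph{right Noetherian} rings with no right middle class \cite[Corollary 2.17]{AS}. Up to a semisimple direct factor and Morita equivalence, their list consists of the right $PCI$-domains, certain triangular matrix rings over two division rings, and certain local right Artinian rings.\medskip

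For arbitrary rings, the characterization in \cite[Theorem 3]{AS} has one more case. It consists of the rings of type $(iii)$ that satisfy a condition on the maximal right quotient ring taken from \cite[Proposition 8]{Er}. These results do not say whether that case contains a non-Artinian ring, and we have found no answer in the literature. Equivalently:
\begin{center}
\emph{Is every ring with no right middle class right Noetherian?}
\end{center}

We begin by making the remaining case concrete. Let $W$ be a right vector space over a division ring $D$, and let $F$ be the ideal of finite rank operators in $\End(W_D)$. We say that a subring $T$ of $\End(W_D)$ \emph{separates} a subspace $K$ of $W$ if
\[
t_1^{-1}(K)\cap\dots\cap t_r^{-1}(K)=0\qquad\text{for some } t_1,\dots,t_r\in T.
\]

\noindent\textbf{Theorem 2} A ring $R$ has no right middle class if and only if $R\cong S\oplus T$, where $S$ is semisimple Artinian and $T$ is zero or one of the following:

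$(i)$ a ring Morita equivalent to a right $PCI$-domain;

$(ii)$ a right Artinian ring with no ideal strictly between $0$ and $J(T)$;

$(iii)$ a ring with $F\subseteq T\subseteq\End(W_D)$, where $\dim W_D=\aleph_0$, the ring $T/F$ is simple Artinian, and $T$ separates every subspace of infinite codimension.

The ring $R$ fails to be right Noetherian exactly in case $(iii)$.\medskip

Our main result shows that the usual axioms of set theory do not decide whether case $(iii)$ occurs. Here $\mathfrak d$ is the dominating number; the definitions are recalled below.\medskip

\noindent\textbf{Theorem 3} $(a)$ If $\mathfrak d=\aleph_1$, then over every field there is an algebra which has no right middle class and is not right Noetherian.

$(b)$ If there is no rapid ultrafilter, then every ring with no right middle class is right Noetherian.

Hence, if ZFC is consistent, the statement ``every ring with no right middle class is right Noetherian'' is independent of ZFC.\medskip

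Thus it is consistent that the list in \cite[Corollary 2.17]{AS} contains all rings with no right middle class, and it is also consistent that it does not. The hypothesis in $(a)$ is exactly what is needed for examples whose factor ring modulo the socle is as small as possible: a non-Noetherian example with $|R/\Soc(R_R)|\le\aleph_1$ exists if and only if $\mathfrak d=\aleph_1$ (Corollary \ref{small}).\medskip

In Section 2 we prove Theorem 2 and deduce, in ZFC, that a ring with no middle class on both sides is Noetherian. Section 3 contains the construction for Theorem 3$(a)$. It produces $\aleph_1$ operators which commute modulo $F$ and generate a field there. Recursions of length $\omega_1$ that yield commuting families modulo compact operators are familiar from the Calkin algebra (see, for instance, \cite{BK}), though no result of that theory is used. In Section 4 we extract a rapid ultrafilter from an arbitrary ring of type $(iii)$.\medskip

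A ring is \emph{right $V$} if its simple modules are injective, and \emph{right $SI$} if its singular modules are injective. A \emph{right $PCI$-domain} is a domain whose proper cyclic modules are injective. We write $J(R)$ for the Jacobson radical and $\Soc(M)$ for the socle. The set of nonnegative integers is $\omega$, and $n\in\omega$ is identified with $\{0,\dots,n-1\}$. For $f,g\in\omega^\omega$, the notation $f\le^*g$ means that $f(n)\le g(n)$ for all large $n$. The least size of a $\le^*$-cofinal subset of $\omega^\omega$ is $\mathfrak d$. One has $\aleph_1\le\mathfrak d\le2^{\aleph_0}$, so the Continuum Hypothesis implies $\mathfrak d=\aleph_1$ (see \cite{Blass}). A nonprincipal ultrafilter $\mathcal U$ on $\omega$ is \emph{rapid} if for each strictly increasing $f\in\omega^\omega$ there is $X\in\mathcal U$ with $|X\cap f(n)|\le n$ for all $n$. Miller \cite{Miller} proved that there is no rapid ultrafilter in Laver's model \cite{Laver}. So their nonexistence is consistent relative to ZFC.

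\section{Rings of Operators with No Middle Class}

Let $W$ be an infinite-dimensional right vector space over a division ring $D$. Put $Q=\End(W_D)$, acting on the left, and $W^*=\Hom_D(W,D)$. For $w\in W$ and $\varphi\in W^*$, let $w\otimes\varphi$ be the operator $v\mapsto w\varphi(v)$. These operators generate the ideal $F$ of finite rank operators additively. The following facts are standard, and we include the short proofs.

\begin{lemma}\label{basic}
Let $T$ be a subring of $Q$ containing $F$.

$(i)$ The right $T$-modules $W^*$ and $Q$ are injective, and $W^*$ is simple.

$(ii)$ $F$ is essential in $Q_T$, and $F=\Soc(Q_T)=\Soc(T_T)$ is a direct sum of $\dim W$ copies of $W^*$.

$(iii)$ Each endomorphism of $Q_T$ is left multiplication by an element of $Q$.
\end{lemma}

\begin{proof}
$(i)$ For an idempotent $e$ of rank one, the left $T$-modules $W$ and $Te$ are isomorphic. So $W$ is projective. For each right $D$-space $U$, the functor
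\[
\Hom_T(-,\Hom_D(W,U))\cong\Hom_D(-\otimes_TW,U)
\]
is therefore exact. Take $U=D$ and $U=W$. If $\varphi(w)=1$, then $\varphi\circ(w\otimes\psi)=\psi$ for all $\psi\in W^*$. Hence $W^*$ is simple.

$(ii)$ If $(w_i)$ is a basis of $W$, then $F=\bigoplus_i w_i\otimes W^*$. The identity $q(w\otimes\varphi)=qw\otimes\varphi$ shows that $0\ne qF\subseteq F$ for $0\ne q\in Q$.

$(iii)$ Given an endomorphism $h$, the map $h'(q)=h(q)-h(1)q$ is $T$-linear and vanishes on $T$. So $h'(q)F=h'(qF)=0$, and $h'(q)=0$.
\end{proof}

The next proposition expresses the criterion of \cite[Proposition 8]{Er} in terms of subspaces. We prove it directly.

\begin{proposition}\label{criterion}
Suppose that $F\subseteq T\subseteq Q$ and that $T/F$ is semisimple Artinian. Then $T$ has no right middle class if and only if $T$ separates every subspace of $W$ of infinite codimension. In that case $\dim W=\aleph_0$.
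\end{proposition}

\begin{proof}
Suppose that $T$ has no right middle class, and let $K$ have infinite codimension. Choose $q\in Q$ with kernel $K$. Since $q\notin F$, the module $qT$ is not semisimple. Let $N=QqT$, the set of finite sums $\sum p_jqt_j$ with $p_j\in Q$ and $t_j\in T$. By Lemma \ref{basic}, a homomorphism from a submodule of $qT$ to $N$ extends to left multiplication by an element of $Q$, and this maps $qT$ into $N$. So $N$ is $qT$-injective. Thus it is not poor, and hence it is injective. As $N\supseteq QqF=F$, it is essential in $Q_T$, and so $N=Q$. Write $1=\sum_jp_jqt_j$. Then $\bigcap_jt_j^{-1}(K)=0$.

Conversely, suppose that $T$ separates all subspaces of infinite codimension, and let $M$ be a module which is not poor. Then $M$ is $T/I$-injective for some right ideal $I$ with $T/I$ not semisimple. Let $K$ be the sum of the images of the operators in $I$. Since $I$ is a right ideal, $w\otimes W^*\subseteq I$ for all $w\in K$. If $K$ had finite codimension, then $(F+I)/I$ would be a finite direct sum of copies of $W^*$. It would therefore be a direct summand of $T/I$, with the semisimple module $T/(F+I)$ as a complement. This would make $T/I$ semisimple.

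So $K$ has infinite codimension. Choose $t_1,\dots,t_r\in T$ with $\bigcap_j t_j^{-1}(K)=0$. The homomorphism
\[
T\longrightarrow(T/I)^r,\qquad x\longmapsto(t_1x+I,\dots,t_rx+I)
\]
is one-to-one, because $t_jx\in I$ implies $xW\subseteq t_j^{-1}(K)$. Hence $M$ is $T$-injective, and it is injective by Baer's criterion.

Finally, separating a subspace $K$ of codimension $\aleph_0$ embeds $W$ in $(W/K)^r$. So $\dim W=\aleph_0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
If $S$ is semisimple Artinian, then $S\oplus T$ has no right middle class if and only if $T$ has none \cite[Lemma 2.4]{AS}. So sufficiency follows from Proposition \ref{criterion} and the results quoted after Theorem 1. The last sentence of the theorem holds because $F$ has infinite length.

For necessity, the same results leave only one case to consider: $T$ has no right middle class, is as in Theorem 1$(iii)$, and is not right Artinian. Since $T$ is right $SI$, it is right nonsingular and its singular modules are semisimple. As the socle is essential, every module over $T/\Soc(T_T)$ is a singular $T$-module. There is only one simple singular module, so $T/\Soc(T_T)$ is simple Artinian.

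A minimal right ideal of $T$ is injective, so it has the form $eT$ with $e$ idempotent. Put $D=eTe$, a division ring, and $W=Te$. By homogeneity, $\Soc(T_T)=TeT$. An element annihilating $W$ from the left annihilates this essential right ideal, and so it is zero. Thus $T$ is a subring of $\End(W_D)$.

Let $(w_i)$ be a basis of $W_D$. Every element of $TeT$ has the form $\sum w_iv_i$ with $v_i\in eT$. This expression is unique: if $\sum w_iv_i=0$, then $\sum w_i(v_iw)=0$ for all $w\in W$, whence $v_iW=0$ and $v_i=0$. Given $\varphi\in W^*$, the homomorphism
\[
TeT\longrightarrow eT,\qquad\sum w_iv_i\longmapsto\sum\varphi(w_i)v_i
\]
extends to $T$, since $eT$ is injective. So there is $v\in eT$ with $vw_i=\varphi(w_i)$ for all $i$, and then $w\otimes\varphi=wv$ for each $w\in W$. It follows that $TeT=F$. Since $T$ is not right Artinian, $W$ has infinite dimension. Now apply Proposition \ref{criterion}.
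\end{proof}

\begin{corollary}\label{twosided}
$(i)$ A ring with no right middle class and no left middle class is Noetherian on both sides.

$(ii)$ Let $R$ have no right middle class. If $|R|<2^{\aleph_0}$, or if $R$ is an algebra of dimension less than $2^{\aleph_0}$ over a field, then $R$ is right Noetherian.
\end{corollary}

\begin{proof}
Let $R$ have no right middle class and fail to be right Noetherian. Write $R\cong S\oplus T$ as in Theorem 2$(iii)$. The left $D$-space $W^*\cong D^\omega$ has dimension at least $2^{\aleph_0}$, since the characteristic functions of an almost disjoint family of infinite sets are linearly independent. If $(\varphi_j)$ is a basis of $W^*$, then $F=\bigoplus_jW\otimes\varphi_j$ is a direct sum of at least $2^{\aleph_0}$ minimal left ideals. This proves $(ii)$.

By the left-handed versions of Theorem 2 and Lemma \ref{basic}$(ii)$, the left socle of a ring with no left middle class has at most countable length. So $R$ has a left middle class, and $(i)$ follows by symmetry.
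\end{proof}

\begin{example}\rm
Let $W$ have dimension $\aleph_0$ over a field $k$, and let $T=k+F$. This is the classical example of a right $V$-ring which is not a left $V$-ring. For $t\in T$ and a subspace $K$, the space $t^{-1}(K)$ contains a subspace of finite codimension in $K$. So $T$ separates no subspace of infinite dimension, and it has a right middle class.
\end{example}

From now on, $W$ has a fixed basis $b_0,b_1,\dots$, and $W_n$ denotes the span of $b_0,\dots,b_{n-1}$.

\section{Non-Noetherian Rings with No Middle Class}

In this section $D$ is a field. For a subspace $K\le W$ of infinite codimension, put
\[
c_K(n)=\min\{N:\dim (W_N+K)/K\ge n\}.
\]
This function is unchanged by extension of scalars. Our plan is to adjoin square roots to $T/F$ one at a time. Each new root deals with all subspaces $K$ that are defined over the current field and have $c_K$ below a given function.\medskip

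Until Theorem \ref{existence}, we fix a field $k$, the space $W=k^{(\omega)}$, elements $a_1,a_2,\ldots\in k$ and operators $s_1,s_2,\ldots\in\End_k(W)$. We assume that

\smallskip
\textbf{(H1)} $s_i^2=a_i$, and all commutators $[s_i,s_p]$ have finite rank;

\textbf{(H2)} $L_j=k[x_1,\dots,x_j]/(x_1^2-a_1,\dots,x_j^2-a_j)$ is a field for every $j\ge0$.
\smallskip

\noindent Call $U\le W$ an \emph{$L_j$-subspace} if $s_1,\dots,s_j$ leave $U$ invariant and commute on it. Such a $U$ is a vector space over $L_j$, with $x_i$ acting as $s_i$.

Let $k'=k(a,z_0,z_1,\dots)$, where $a,z_0,z_1,\dots$ are indeterminates. A prime on a $k$-space denotes extension of scalars to $k'$. If $L$ is a finite field extension of $k$, then $L'$ is again a field.

\begin{lemma}\label{cofinite}
For every $j$, each subspace $H$ of finite codimension in $W$ contains an $L_j$-subspace of finite codimension in $W$.
\end{lemma}

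\begin{proof}
For $I\subseteq\{1,\dots,j\}$, let $s_I$ be the product of the $s_i$ with $i\in I$, in increasing order. Let $U$ consist of those $w\in W$ for which
\[
s_Iw\in H\quad\text{and}\quad[s_i,s_p]s_Iw=0\qquad\text{for all $I$ and all }i,p\le j.
\]
Then $U\subseteq H$, and $U$ has finite codimension by (H1).

Let $w\in U$. We claim that $s_is_Iw$ is a scalar multiple of $s_{I\triangle\{i\}}w$. This is clear if $I$ is empty or $i\le\min I$. Otherwise put $p=\min I$, write $s_is_Iw=s_ps_is_{I\setminus\{p\}}w$, and use induction on $|I|$.

So the span of the vectors $s_Iw$ is invariant under $s_1,\dots,s_j$. It lies in $H$, and these operators commute on it. It is therefore contained in $U$. Hence $U$ is an $L_j$-subspace.
\end{proof}

\begin{lemma}\label{generic}
Let $L/k$ be a field extension of finite degree $e$, and let $d\ge0$. Let $V$ be an $L$-space with $e^2d\le\dim_kV<\infty$. There is an $L'$-subspace $Y$ of $V'$ with $\dim_{k'}Y=ed$ such that $Y\cap H'=0$ for every $k$-subspace $H$ of $V$ of codimension at least $e^2d$.
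\end{lemma}

\begin{proof}
Fix a $k$-basis $l_1,\dots,l_e$ of $L$ and a $k$-basis of $V$. Choose $y_1,\dots,y_d\in V'$ whose coordinates are distinct indeterminates $z_i$, and put $Y=\sum_qL'y_q$. It suffices to show that, for each $H$ as in the statement, the $ed$ vectors $l_py_q$ are $k'$-independent modulo $H'$. The case $H=0$ then gives the dimension of $Y$.

The dual $\Hom_k(V,k)$ is an $L$-space under $(l\varphi)(v)=\varphi(lv)$. The annihilator of $H$ has $k$-dimension at least $e^2d$, so it contains $L$-independent functionals $\varphi_1,\dots,\varphi_{ed}$. The functionals $l_p\varphi_i$ are then $k$-independent. Hence every $ed\times e$ matrix over $k$ has the form $(\varphi_i(l_pv))_{i,p}$ for some $v\in V$.

Consequently the $ed\times ed$ determinant
\[
\det\bigl(\varphi_i(l_pv_q)\bigr)_{i,(p,q)},
\]
viewed as a polynomial over $k$ in the coordinates of $v_1,\dots,v_d$, takes the value $1$ somewhere. So it is a nonzero polynomial, and it does not vanish at $y_1,\dots,y_d$. Since each $\varphi_i$ vanishes on $H'$, the required independence follows.
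\end{proof}

\begin{proposition}\label{step}
For each $f\in\omega^\omega$ there is $t\in\End_{k'}(W')$ with the following properties:

$(i)$ $t^2=a$, and $[t,s_i]$ has finite rank for every $i$;

$(ii)$ if $K\le W$ has infinite codimension and $c_K\le^*f$, then $K'\cap t^{-1}(K')$ has finite dimension.
\end{proposition}

\begin{proof}
\textbf{Step 1: a decomposition of $W$.} We construct finite-dimensional $L_{j+1}$-subspaces $V_j$ and $L_{j+1}$-subspaces $U_j$, for $j\ge0$, such that
\[
W=P_{j-1}\oplus U_j,\qquad\text{where }P_{j-1}=V_0\oplus\dots\oplus V_{j-1}.
\]
Start with $P_{-1}=0$ and $U_0=W$. Given $P_{j-1}$ and $U_j$, put
\[
d_j=\dim_kP_{j-1},\quad e_j=2^{j+1},\quad n_j=d_j+e_j^2d_j+j,\quad N_j=\max\{n_j,f(n_j)\}.
\]
Choose a finite-dimensional $L_{j+1}$-subspace $C$ of $U_j$ with $W_{N_j}\subseteq P_{j-1}+C$. By Lemma \ref{cofinite}, a $k$-complement of $C$ in $U_j$ contains an $L_{j+2}$-subspace $U_{j+1}$ of finite codimension in $W$. Let $V_j$ be an $L_{j+1}$-complement of $U_{j+1}$ in $U_j$ which contains $C$.

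Then $W_{N_j}\subseteq P_j$. It follows that $W=\bigoplus_jV_j$ and $\dim_kV_j\ge e_j^2d_j$.\smallskip

\textbf{Step 2: the operator.} Lemma \ref{generic}, applied to $L_{j+1}$, $d_j$ and $V_j$, gives an $L'_{j+1}$-subspace $Y_j$ of $V_j'$. Note that $Y_0=0$. Choose an $L'_{j+1}$-subspace $X_j$ with $V_j'=X_j\oplus Y_j$, and put $B_j=X_j\oplus Y_{j+1}$. Then
\begin{equation}\label{blocks}
W'=\bigoplus_{j\ge0}B_j\qquad\text{and}\qquad P_j'=B_0\oplus\dots\oplus B_{j-1}\oplus X_j.
\end{equation}
Both $X_j$ and $Y_{j+1}$ are vector spaces over $L'_{j+1}$, so both have even dimension over $L_j'$. Moreover,
\[
\dim_{k'}Y_{j+1}=e_{j+1}d_{j+1}\ge\dim_kP_j\ge\dim_{k'}X_j.
\]
Choose $L'_j$-bases of $X_j$ and $Y_{j+1}$. Their union can be partitioned into ordered pairs $(u,v)$ in such a way that each basis vector of $X_j$ is the first member of a pair whose second member lies in $Y_{j+1}$. Define $t$ on $B_j$ as the $L_j'$-linear map with $tu=v$ and $tv=au$ for each pair.

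Then $t^2=a$, $tB_j=B_j$ and $tX_j\subseteq Y_{j+1}$. The commutator $[t,s_i]$ vanishes on $\bigoplus_{j\ge i}B_j$, which has finite codimension. This proves $(i)$.\smallskip

\textbf{Step 3: proof of $(ii)$.} Let $c_K\le^*f$. For all large $j$ we have $c_K(n_j)\le N_j$, and so $\dim(P_j+K)/K\ge n_j$. For such $j$, the subspace $V_j\cap(P_{j-1}+K)$ has codimension at least $n_j-d_j\ge e_j^2d_j$ in $V_j$. By the choice of $Y_j$, there is $j_0$ such that
\begin{equation}\label{avoid}
Y_{j+1}\cap(P_j'+K')=0\qquad\text{for all }j\ge j_0.
\end{equation}

Suppose that $w$ and $tw$ both lie in $K'$. Write $w=w_0+\dots+w_j$ with $w_i\in B_i$, and assume that $w_j\ne0$ and $j\ge j_0$. By (\ref{blocks}), the $Y_{j+1}$-component of $w_j$ lies in $P_j'+K'$. It is zero by (\ref{avoid}), so $w_j\in X_j$. The same argument applied to $tw$ gives $tw_j\in X_j$. But $tX_j\subseteq Y_{j+1}$, so $tw_j=0$. This contradicts the invertibility of $t$. Therefore $K'\cap t^{-1}(K')\subseteq\bigoplus_{j<j_0}B_j$.
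\end{proof}

\begin{theorem}\label{existence}
Assume $\mathfrak d=\aleph_1$, and let $k_0$ be any field. There is a $k_0$-algebra $T$ with no right middle class which is not right Noetherian, such that $T/\Soc(T_T)$ is a field of cardinality $\max\{|k_0|,\aleph_1\}$.
\end{theorem}

\begin{proof}
Take indeterminates $a_\beta$ and $z_{\beta,i}$, for $\beta<\omega_1$ and $i<\omega$. For $\alpha\le\omega_1$ put
\[
k_\alpha=k_0(a_\beta,z_{\beta,i}:\beta<\alpha,\ i<\omega),
\]
and let $k=k_{\omega_1}$ and $W=k^{(\omega)}$. For every $I\subseteq\alpha$, the algebra
\begin{equation}\label{field}
k_\alpha[x_\beta:\beta\in I]/(x_\beta^2-a_\beta:\beta\in I)
\end{equation}
is a field, in any characteristic. Indeed, it is the rational function field over $k_0$ in which the variables $a_\beta$ with $\beta\in I$ are replaced by the $x_\beta$.

Since $\mathfrak d=\aleph_1$, there are functions $f_\alpha$, for $\omega\le\alpha<\omega_1$, such that each $f\in\omega^\omega$ satisfies $f\le^*f_\alpha$ for all sufficiently large $\alpha$. To obtain them, enumerate a cofinal family in type $\omega_1$ and let $f_\alpha$ be a $\le^*$-bound for its first $\alpha$ members.

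We regard operators as column-finite matrices. Such a matrix has finite rank exactly when it has finitely many nonzero rows, so this property does not depend on the field. We construct matrices $t_\alpha$, for $\alpha<\omega_1$, with $t_\alpha^2=a_\alpha$ and with all commutators of finite rank.

For $\alpha=I=\omega$, the field (\ref{field}) has dimension $\aleph_0$ over $k_\omega$. Identify it with $k_\omega^{(\omega)}$, and let $t_n$ be multiplication by $x_n$ for $n<\omega$. Now let $\omega\le\alpha<\omega_1$, and suppose that the $t_\beta$ with $\beta<\alpha$ have been defined and have entries in $k_\alpha$. List them without repetition as $s_1,s_2,\dots$. They satisfy (H1) and (H2) over $k_\alpha$. Let $t_\alpha$ be the operator given by Proposition \ref{step} for $f=f_\alpha$, with $k_{\alpha+1}$ in the role of $k'$ and $a_\alpha$ in the role of $a$. This completes the recursion.

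Let $L$ be the field (\ref{field}) for $\alpha=I=\omega_1$. The assignment $x_\alpha\mapsto t_\alpha+F$ defines a $k$-algebra homomorphism $L\to\End_k(W)/F$, which is necessarily an embedding. Let $T$ be the inverse image in $\End_k(W)$ of this copy of $L$. Then $T/F\cong L$, and $L$ has the stated cardinality.

Let $K\le W$ have infinite codimension. A basis of $K$ involves only countably many scalars. So we may choose $\alpha\ge\omega$ such that $K$ has a basis in $k_\alpha^{(\omega)}$ and $c_K\le^*f_\alpha$. Proposition \ref{step}$(ii)$, followed by extension of scalars from $k_{\alpha+1}$ to $k$, shows that $C=K\cap t_\alpha^{-1}(K)$ has finite dimension. Choose $u\in F$ which maps $C$ injectively into a complement of $K$. Then
\[
K\cap t_\alpha^{-1}(K)\cap u^{-1}(K)=0.
\]
So $T$ separates $K$. By Proposition \ref{criterion}, $T$ has no right middle class. By Lemma \ref{basic}, its right socle is $F$ and has infinite length.
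\end{proof}

\section{Rings with No Middle Class and Rapid Ultrafilters}

Throughout this section, $T$ is a ring as in Theorem 2$(iii)$, over an arbitrary division ring $D$. We write $\overline T=T/F$ and regard the elements of $T^r$ as $D$-linear maps $W\to W^r$.

\begin{lemma}\label{column}
For each infinite $A\subseteq\omega$ there are $r\ge1$ and a one-to-one map $t\in T^r$ such that
\[
\dim(tW\cap W_n^r)\le r\,|A\cap n|\qquad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Let $K$ be the span of the $b_i$ with $i\notin A$. Choose $t=(t_1,\dots,t_r)$ with $\bigcap_jt_j^{-1}(K)=0$. Then $t$ is one-to-one and $tW\cap K^r=0$. So $tW\cap W_n^r$ embeds in $(W_n/(W_n\cap K))^r$, which has dimension $r|A\cap n|$.
\end{proof}

Let $\mathcal G$ be the set of nondecreasing unbounded functions $\omega\to\omega$. For $g\in\mathcal G$, call a subspace $U\le W^r$ \emph{$g$-thin} if $\dim(U\cap W_n^r)\le g(n)$ for all large $n$. The \emph{degree} of a nonzero $y\in W^r$ is the least $n$ with $y\in W_{n+1}^r$. Let $\pi(U)$ be the set of degrees of the nonzero vectors of $U$. It is infinite if $U$ has infinite dimension. Vectors of distinct degrees are independent, so
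\begin{equation}\label{degrees}
|\pi(U)\cap n|\le\dim(U\cap W_n^r).
\end{equation}

For a submodule $Z$ of $(T^r)_T$, let $ZW\le W^r$ be the sum of the images of its elements. Let $\overline Z$ be the image of $Z$ in $\overline T^{\,r}$, and let $\ell(Z)$ be the composition length of $\overline Z$. Call a pair $(r,l)$ of positive integers \emph{attainable} if, for every $g\in\mathcal G$, there is a submodule $Z\le T^r$ such that $\ell(Z)\ge l$ and $ZW$ is $g$-thin.

\begin{lemma}\label{attain}
The number $\rho=\sup\{l/r:(r,l)\text{ is attainable}\}$ exists and satisfies $0<\rho<\infty$.
\end{lemma}

\begin{proof}
Each ratio $l/r$ is at most the length of $\overline T$. So it suffices to find one attainable pair. Suppose that for each $r$ a function $g_r\in\mathcal G$ witnesses that $(r,1)$ is not attainable. Choose $A=\{p_0<p_1<\cdots\}$ with $g_r(p_j)\ge r(j+1)$ whenever $1\le r\le j$. Then $r|A\cap n|\le g_r(n)$ for $n>p_r$.

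Take $r$ and $t$ from Lemma \ref{column}, and put $Z=tT$. As $t$ is one-to-one, $t\notin F^r$, and so $\ell(Z)\ge1$. But $ZW=tW$ is $g_r$-thin, a contradiction.
\end{proof}

The next proposition is the key step. Thin subspaces with only finitely many common degrees can be combined into a new thin subspace with a larger ratio $l/r$. When the ratio is already close to $\rho$, this is impossible.

\begin{proposition}\label{linked}
For every $m\ge2$ there is a family $\mathcal A_m$ of subsets of $\omega$ with the following properties:

$(i)$ any $m$ members of $\mathcal A_m$, not necessarily distinct, have infinite intersection;

$(ii)$ for each $g\in\mathcal G$ there is $X\in\mathcal A_m$ with $|X\cap n|\le g(n)$ for all large $n$.
\end{proposition}

\begin{proof}
Choose an attainable pair $(r,l)$ with $l/r>\rho(m-1)/m$, and put $r'=(m-1)r$. Then $ml/r'>\rho$, so $(r',ml)$ is not attainable. Let $h\in\mathcal G$ witness this, and define
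\[
\mathcal A_m=\{\pi(ZW):Z\le T^r,\ \ell(Z)\ge l,\ ZW\text{ is }\lfloor h/m\rfloor\text{-thin}\}.
\]
Property $(ii)$ follows from (\ref{degrees}) and the attainability of $(r,l)$, applied to the function $\min\{g,\lfloor h/m\rfloor\}$.

To prove $(i)$, let $Z_1,\dots,Z_m$ be submodules as in the definition of $\mathcal A_m$. Suppose that $\bigcap_i\pi(Z_iW)\subseteq n_0$ for some $n_0\in\omega$. We use the formula
\[
\delta(y_1,\dots,y_m)=(y_1-y_m,\dots,y_{m-1}-y_m)
\]
to define maps $(T^r)^m\to T^{r'}$ and $(W^r)^m\to W^{r'}$. Put $Z=\delta(Z_1\oplus\dots\oplus Z_m)$. Then $ZW=\delta(Z_1W\oplus\dots\oplus Z_mW)$.\smallskip

\textbf{Claim 1:} $ZW$ is $h$-thin.

Let $y=(y_1,\dots,y_m)$ with $y_i\in Z_iW$. Suppose that the largest degree $d$ of a nonzero $y_i$ is at least $n_0$. The $y_i$ cannot all have degree $d$. So there are $i,j$ such that $y_i$ has degree $d$ and $y_j\in W_d^r$. Then $y_i-y_j\notin W_d^r$, and hence $\delta(y)\notin W_d^{r'}$.

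It follows that, for $n\ge n_0$, the relation $\delta(y)\in W_n^{r'}$ forces $y_i\in W_n^r$ for all $i$. Therefore, for all large $n$,
\[
\dim(ZW\cap W_n^{r'})\le\sum_{i=1}^m\dim(Z_iW\cap W_n^r)\le h(n).
\]

\textbf{Claim 2:} $\ell(Z)\ge ml$.

The map $\delta$ induces an epimorphism $\overline Z_1\oplus\dots\oplus\overline Z_m\to\overline Z$ whose kernel is isomorphic to $\bigcap_i\overline Z_i$. Suppose that $c\in T^r\setminus F^r$ represents an element of this intersection. For each $i$, the map $c$ agrees with an element of $Z_i$ on a subspace of finite codimension. So there is a subspace $H$ of finite codimension in $W$ with $cH\subseteq\bigcap_iZ_iW$. Since $c$ has infinite rank, $\pi(cH)$ is an infinite subset of $\bigcap_i\pi(Z_iW)$, contrary to our assumption. The kernel is therefore zero, and $\ell(Z)=\sum_i\ell(Z_i)\ge ml$.\smallskip

The two claims contradict the choice of $h$.
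\end{proof}

\begin{theorem}\label{rapid}
If some ring with no right middle class is not right Noetherian, then there is a rapid ultrafilter.
\end{theorem}

\begin{proof}
By Theorem 2 there is a ring $T$ as above, so we have the families $\mathcal A_m$. Let $\mathcal B$ consist of all sets $\bigcup_{m\ge2}X_m$, where each $X_m$ is a cofinite subset of some member of $\mathcal A_m$. Any $p$ members of $\mathcal B$ have infinite intersection, by Proposition \ref{linked}$(i)$ with $m=\max\{p,2\}$. So $\mathcal B$ is contained in a nonprincipal ultrafilter $\mathcal U$.

Let $f\in\omega^\omega$ be strictly increasing, and put $g(x)=\min\{n:f(n)\ge x\}$. Then $g\in\mathcal G$ and $g(f(n))=n$. For each $m$, apply Proposition \ref{linked}$(ii)$ to $\lfloor2^{-m}g\rfloor$ and delete a finite initial segment from the resulting set. This gives a cofinite subset $X_m$ of a member of $\mathcal A_m$ with $|X_m\cap x|\le2^{-m}g(x)$ for \emph{all} $x$. The set $X=\bigcup_mX_m$ belongs to $\mathcal U$, and $|X\cap f(n)|\le g(f(n))=n$ for all $n$. Hence $\mathcal U$ is rapid.
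\end{proof}

\begin{proof}[Proof of Theorem 3]
Part $(a)$ is Theorem \ref{existence}, and part $(b)$ is Theorem \ref{rapid}. The hypothesis of $(a)$ follows from the Continuum Hypothesis, and that of $(b)$ holds in Laver's model \cite{Miller}. Each is therefore consistent relative to ZFC.
\end{proof}

We finish by determining when the examples can be as small as those of Section 3.

\begin{corollary}\label{small}
If $R$ has no right middle class and is not right Noetherian, then $|R/\Soc(R_R)|\ge\mathfrak d$. Such a ring with $|R/\Soc(R_R)|\le\aleph_1$ exists if and only if $\mathfrak d=\aleph_1$.
\end{corollary}

\begin{proof}
Write $R\cong S\oplus T$ as in Theorem 2$(iii)$, so that $R/\Soc(R_R)\cong\overline T$. For each $r\ge1$, choose a representative $u\in T^r$ of each nonzero element of $\overline T^{\,r}$, and put
\[
f_u(j)=\min\{n:\dim(uW\cap W_n^r)\ge(r+1)j\}.
\]
This is defined because $u$ has infinite rank.

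Let $A=\{p_0<p_1<\cdots\}$ be any infinite subset of $\omega$, and take $r$ and $t$ from Lemma \ref{column}. The representative $u$ of the class of $t$ agrees with $t$ on a subspace of some finite codimension $c$. For $j>c$ we get
\[
\dim(uW\cap W_{p_j}^r)\le rj+c<(r+1)j,
\]
and so $f_u(j)>p_j$. Thus the functions $f_u$ form a $\le^*$-cofinal family. There are at most $\max\{\aleph_0,|\overline T|\}$ of them, and $\mathfrak d$ is uncountable. Hence $|\overline T|\ge\mathfrak d$.

The second assertion follows from this and Theorem \ref{existence} with $k_0$ countable.
\end{proof}

\begin{remark}\rm
We have proved the implications
\[
\mathfrak d=\aleph_1\ \Longrightarrow\ \text{a ring as in Theorem 2$(iii)$ exists}\ \Longrightarrow\ \text{a rapid ultrafilter exists}.
\]
They suffice for the independence result. Our arguments do not decide whether such a ring exists when $\mathfrak d>\aleph_1$ and there is a rapid ultrafilter.
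\end{remark}

\end{document}
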